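\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}

\title{Stochastic Stability of Monotone Economies\\ in Stationary Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the stability of a monotone stochastic recursion whose driving sequence is only assumed to be stationary and ergodic. The state space is partially ordered and need not be compact, and the recursion need not be continuous. We show that stability forces trajectories to converge exponentially fast with probability one, and we identify the best exponent. For regenerative driving sequences, our results turn the sufficient condition of Foss, Shneer, Thomas and Worrall into a characterization and extend it to non-compact spaces.
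\end{abstract}

\section{Introduction}

This paper characterizes the stability of stochastic recursions
\begin{equation}\label{eq:srs}
X_{t+1}=f(X_t,Z_t),
\end{equation}
where $f$ is increasing in the state $X_t$ and the driving sequence $\{Z_t\}$ is stationary and ergodic. Such recursions describe capital accumulation, precautionary saving and risk sharing. We impose no Markov, regenerative or mixing assumption on the shocks.

Our starting point is Theorem~2 of Foss, Shneer, Thomas and Worrall (2018), henceforth FSTW. There the state space is a compact real interval $[a,b]$, and the driving sequence is regenerative, with aperiodic cycle lengths of finite mean. FSTW assume a \emph{splitting condition}: for some $c$, one cycle can take $b$ to a point at or below $c$, and one cycle can take $a$ to a point at or above $c$, each with positive probability. They conclude that the distributions of $X_t$ and $(X_t,Z_t)$ converge uniformly to limits that do not depend on $X_0$. They leave the non-compact case open.

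Three other lines of work bear on the problem. First, for independent and identically distributed (i.i.d.)\ shocks the state is a Markov chain. Splitting conditions for such chains are due to Dubins and Freedman (1966), Hopenhayn and Prescott (1992) and Bhattacharya and Majumdar (1999). Kamihigashi and Stachurski (2014) and Foss and Scheutzow (2024) give sufficient conditions on non-compact spaces. Kamihigashi and Stachurski (2026) show that stability is equivalent to asymptotic contractivity together with one tight trajectory. Kamihigashi, Ma and Stachurski (2026) show that, on a compact space with least and greatest elements, it is equivalent to a partial reversal of rank in finite time.

Second, for general stationary shocks, the method of Loynes (1962) produces extremal stationary solutions, and renovating events (see Borovkov and Foss, 1992) characterize strong coupling with a stationary solution. Renovation requires trajectories to merge exactly, so it does not cover the splitting results.

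Third, trajectories driven by the same shocks are known to approach each other exponentially fast under splitting conditions, for Markov products of finitely many maps (D\'iaz and Matias, 2018) and for i.i.d.\ monotone maps of $\R^k$ (Matias and Silva, 2021). For circle homeomorphisms over a general stationary base, Malicet (2017) proves that either there is local exponential contraction or the conditional measures are invariant.

The splitting condition is not sufficient for general stationary shocks (Example~\ref{ex:two}). We replace it with a condition that compares two histories \emph{having the same future}: with positive probability, the high initial state under one history must end at or below the low initial state under the other. Theorem~\ref{th:main} shows that this condition and tightness are together necessary and sufficient for stability. Both splitting and renovation are special cases of the condition. Theorem~\ref{th:rate} shows that stability implies almost sure exponential convergence, with no moment assumption, and gives the best exponent. Theorem~\ref{th:regen} characterizes the uniform convergence studied by FSTW, on compact and non-compact spaces alike. Theorem~\ref{th:line} concerns the real line. There our condition is necessary even for weak convergence, outside one degenerate case, and the exponent is an entropy unless trajectories merge.

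The proofs borrow several ideas. Conditioning on the future, and the alternative between contraction and an invariant object, are in the spirit of the invariance principle of Ledrappier (1986) and Malicet (2017). The proof of Theorem~\ref{th:rate} uses the optimality property of log-optimal portfolios (Algoet and Cover, 1988). The entropy computation adapts the method of Ledrappier (1983), also used by Malicet, to maps that need be neither continuous nor invertible.

Section~\ref{sec:model} sets out the model and the results. Section~\ref{sec:app} applies them, in particular to growth with long-memory shocks, and Section~\ref{sec:con} concludes. The theorems are proved in the Appendix.

\section{The Main Model}\label{sec:model}

We make the following assumptions.
\begin{itemize}
\item The state space $\cX$ is Polish and has a closed partial order $\le$. Every order interval $[a,b]=\{x:a\le x\le b\}$ is compact, and every compact set lies in an order interval.
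\item The shock space $\cZ$ is Polish. The function $f:\cX\times\cZ\to\cX$ is Borel and increasing in its first argument.
\item Except in Section~\ref{sub:regen}, the sequence $Z=\{Z_t\}_{t\in\mathbb Z}$ is stationary and ergodic.
\end{itemize}
The first assumption is that of Kamihigashi and Stachurski (2026). It holds for any product of real intervals, bounded or not, with the coordinatewise order.

Let $\Phi_{s,t}(x)$ be the state at time $t$ when the state at time $s\le t$ is $x$, and put $X_t^x=\Phi_{0,t}(x)$. We also allow a \emph{random initial state} $X_0$, which may depend on all of $Z$ and on further randomness. The \emph{future} at time $t$ is
\[
W_t=(Z_t,Z_{t+1},\ldots)\in\cW=\cZ^{\mathbb N}.
\]
The map $S(x,w)=(f(x,w_0),(w_1,w_2,\ldots))$ takes $(X_t,W_t)$ to $(X_{t+1},W_{t+1})$. Order $\cX\times\cW$ by declaring $(x,w)\le(x',w')$ if $x\le x'$ and $w=w'$. This order is closed, and $S$ preserves it. Let $\cH$ be the class of Borel functions $h:\cX\times\cW\to[0,1]$ that are increasing in $x$. A set is \emph{increasing} if its indicator belongs to $\cH$.

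We call the recursion \emph{stable} if there is a probability measure $m$ on $\cX\times\cW$ such that
\begin{equation}\label{eq:stable}
\sup_{h\in\cH}\Big|\E\, h(X_t^x,W_t)-\int h\,dm\Big|\to0\qquad\text{for every }x\in\cX.
\end{equation}
We write $\pi$ for the marginal of $m$ on $\cX$. On the real line, the functions $h(x,w)=\one\{x>r,\,w_0\in A\}$ show that \eqref{eq:stable} implies uniform convergence of $(X_t,Z_t)$ in the sense of FSTW. For i.i.d.\ shocks, $X_t^x$ is independent of $W_t$, and \eqref{eq:stable} is the usual convergence in the Kolmogorov metric.

\subsection{Stationary driving sequence}

We use two conditions. The first is tightness on average and the second is reversal of order.
\begin{itemize}
\item[(T)] For every $x$ and $\varepsilon>0$ there is a compact set $K$ such that
\[
\limsup_{n}\frac1n\sum_{t<n}\Prob(X_t^x\notin K)<\varepsilon .
\]
\item[(R)] For all $a\le b$ and every event $B\in\sigma(Z_t,\,t<0)$ of positive probability, there are integers $k,l\ge0$ and a coupling of two sequences $Z'$ and $Z''$, each distributed as $Z$ given $B$, such that
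\[
\Prob\big(W'_k=W''_l\ \text{ and }\ \Phi'_{0,k}(b)\le\Phi''_{0,l}(a)\big)>0 .
\]
\end{itemize}
Primes indicate which sequence is used. The obstruction to stability is a moving threshold that no trajectory crosses. A \emph{barrier} is an increasing set $I\subset\cX\times\cW$ such that $S^{-1}I=I$ and
\[
\Prob\big((b,W_0)\in I,\ (a,W_0)\notin I\big)>0\qquad\text{for some }a\le b .
\]

\begin{theorem}\label{th:main}
The following statements are equivalent:
\begin{itemize}
\item[(i)] the recursion is stable;
\item[(ii)] conditions {\rm(T)} and {\rm(R)} hold;
\item[(iii)] condition {\rm(T)} holds and there is no barrier.
\end{itemize}
If $\cX$ has a least element $a$ and a greatest element $b$, then {\rm(T)} is automatic, and it suffices to check {\rm(R)} for this pair with $B$ the sure event.

If the recursion is stable, then {\rm(R)} holds with $k=l$, and $\Phi_{-t,0}(x)$ converges in probability to a limit $X_0^*$ that does not depend on $x$. Its time shifts $X_t^*$ form a stationary solution of \eqref{eq:srs}, and every two-sided solution with tight marginals coincides with it a.s. For every random initial state,
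\begin{equation}\label{eq:mean}
\sup_{h\in\cH}\E\,\big|h(X_t,W_t)-h(X_t^*,W_t)\big|\to0 .
\end{equation}
\end{theorem}

\begin{rem}
With $Z'=Z''$ and $k=l$, condition (R) asks that the trajectories from $a$ and $b$ merge with positive probability, which is a renovation condition. For i.i.d.\ shocks, $B$ plays no role and the two futures can always be made equal. On a space with least and greatest elements, (R) with $k=l$ is then the condition of Kamihigashi, Ma and Stachurski (2026).
\end{rem}

The next example shows that neither the common future nor the event $B$ can be omitted from (R).

\begin{example}\label{ex:two}
Let $\{e_t\}$ be i.i.d.\ and let $Z_t=(e_t,e_{t+1})$. Put $X_{t+1}=e_{t+1}+1$ if $X_t\ge e_t$, and $X_{t+1}=e_{t+1}-1$ otherwise. Both $e_t+1$ and $e_t-1$ are stationary solutions, so the recursion is not stable.

If $e_t$ is uniform on $\{0,3\}$ and $\cX=[a,b]=[-1,4]$, the splitting condition holds, because $\Prob(X_1^b\le3/2)=\Prob(X_1^a\ge3/2)=1/2$. If $e_t$ is standard normal and $\cX=\R$, then (T) holds, and $X_1^a=X_1^b$ on $\{e_0>b\}$. So the requirement in (R) is met for all $a\le b$ when $B$ is the sure event.
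\end{example}

\subsection{The rate of convergence}

Suppose that the recursion is stable. We call $\lambda\in[0,\infty]$ a \emph{rate} if, for every random initial state and every sequence $h_t\in\cH$,
\begin{equation}\label{eq:rate}
\limsup_{t\to\infty}\frac1t\log\big|h_t(X_t,W_t)-h_t(X_t^*,W_t)\big|\le-\lambda\quad\text{a.s.}
\end{equation}
Here $\log0=-\infty$. For $a\le b$, $n\ge1$ and $\gamma>0$, define
\begin{gather*}
D_n(h)=h(X_n^b,W_n)-h(X_n^a,W_n),\qquad \Delta_n(a,b)=\sup_{h\in\cH}\E D_n(h),\\
L_n(a,b,\gamma)=\sup_{h\in\cH}\E\log\big(1+(e^\gamma-1)D_n(h)\big).
\end{gather*}
By Strassen's theorem, recalled in the Appendix, $1-\Delta_n(a,b)$ is the largest probability of reversal in (R) when $k=l=n$ and $B$ is the sure event.

\begin{theorem}\label{th:rate}
If the recursion is stable, then
\begin{equation}\label{eq:Lambda}
\Lambda=\sup_{a\le b,\ n\ge1,\ \gamma>0}\ \frac{\gamma\,\pi([a,b])-L_n(a,b,\gamma)}{n}
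\end{equation}
belongs to $(0,\infty]$ and is the largest rate.
\end{theorem}

\begin{rem}
Jensen's inequality gives $L_n\le\log(1+(e^\gamma-1)\Delta_n)$. Suppose that $\cX=[a,b]$ and that reversal at time $n$ has probability $\varepsilon$. Letting $\gamma\to\infty$ gives $\Lambda\ge-n^{-1}\log(1-\varepsilon)$. The classical exponent for i.i.d.\ shocks therefore holds, path by path, for every stationary ergodic driving sequence.
\end{rem}

\begin{rem}\label{rem:euclid}
Taking indicators in \eqref{eq:rate} shows that $X_t$ and $X_t^*$ are eventually on the same side of any given increasing set. If $\cX\subset\R^d$ has the coordinatewise order and $\E\log^+|X_0^*|<\infty$, then also
\[
\limsup_t t^{-1}\log|X_t-X_t^*|\le-\Lambda\quad\text{a.s.}
\]
To see this, fix $\varepsilon>0$ and let $h_t$ be $\frac12+\frac14e^{-\varepsilon t}x_i$, truncated to $[0,1]$. Eventually $|X_t^*|\le e^{\varepsilon t}$, so by \eqref{eq:rate} neither trajectory is truncated. Now let $\varepsilon\to0$.
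\end{rem}

\subsection{Regenerative driving process}\label{sub:regen}

Now let $\{Z_t\}_{t\ge0}$ be regenerative, with finite regeneration times $0\le T_0<T_1<\cdots$. Thus the cycles $(T_k-T_{k-1},Z_{T_{k-1}},\ldots,Z_{T_k-1})$, $k\ge1$, are i.i.d.\ and independent of the initial delay. As in FSTW, the cycle length $\tau$ is aperiodic and $\E\tau<\infty$. Let $Y_k^x$ be the result of applying $k$ cycles to the state $x$.

We include in the shock a mark $M_t$, equal to one when a cycle starts at $t$ and zero otherwise. The following facts are standard (Thorisson, 2000, Chapter~10). The marked sequence has a two-sided stationary ergodic version $\bar Z$, and the two can be coupled so as to agree after a finite random time. In the stationary version $\Prob(M_0=1)=1/\E\tau$. Given $M_0=1$, its future is independent of its past and has the law of the sequence with $T_0=0$.

\begin{theorem}\label{th:regen}
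The following statements are equivalent.
\begin{itemize}
\item[(i)] When $T_0=0$, there is a distribution $\mu$ such that $\sup_J|\Prob(X_t^x\in J)-\mu(J)|\to0$ for every $x$, where $J$ ranges over the increasing Borel subsets of $\cX$.
\item[(ii)] The chain $\{Y_k^x\}$ satisfies {\rm(T)}, and for all $a\le b$ there are $k,l$ and a coupling of $Y_k^b$ and $Y_l^a$ with $\Prob(Y_k^b\le Y_l^a)>0$.
\item[(iii)] The recursion driven by $\bar Z$ is stable.
\end{itemize}
In that case, under the coupling above, \eqref{eq:mean} and \eqref{eq:rate} hold with $\lambda=\Lambda>0$ for every delay and every random initial state. In particular, with $A$ ranging over Borel sets,
\[
\sup_{J,A}\big|\Prob(X_t\in J,\ Z_t\in A)-\Prob(X_0^*\in J,\ \bar Z_0\in A)\big|\to0 .
\]
\end{theorem}

By monotonicity, if $\cX$ has least and greatest elements, it suffices to check (ii) for them. The hypothesis of FSTW is the case $\cX=[a,b]\subset\R$, with $k=l=1$ and the independent coupling.

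Suppose in particular that $\{Z_t\}$ is an irreducible, aperiodic, positive recurrent Markov chain on a countable space, and fix a state $z_0$. A \emph{loop} is a path $z_0,z_1,\ldots,z_n=z_0$ of positive probability. It acts on $\cX$ through the shocks $z_0,\ldots,z_{n-1}$. Each $Y_k^x$ takes countably many values, so Theorem~\ref{th:regen} gives the following.

\begin{cor}
For such a chain, the recursion is stable if and only if $\{Y_k^x\}$ satisfies {\rm(T)} and, for all $a\le b$, the image of $b$ under some loop lies at or below the image of $a$ under some loop.
\end{cor}

\subsection{The case where the state is real}

We return to stationary ergodic shocks and let $\cX$ be a real interval. For a stable recursion, let $\mu_t$ and $\nu_t$ be the conditional laws of $X_t^*$ given $W_t$ and given $W_{t-1}$, respectively. Let $F(\cdot,W_t)$ be the distribution function of $\mu_t$. With KL denoting relative entropy, put
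\[
\mathfrak h=\E\,\mathrm{KL}(\nu_1\,\|\,\mu_1)\in[0,\infty].
\]
This is the conditional mutual information of $Z_0$ and $X_1^*$ given $W_1$, known in dynamics as the Furstenberg entropy.

\begin{theorem}\label{th:line}
Let $\cX$ be an interval of $\R$.
\begin{itemize}
\item[(a)] Suppose that $X_t^x$ converges weakly to a law on $\cX$ that does not depend on $x$. Then $\Phi_{-t,0}(x)$ converges in probability to a limit $X_0^*$ that does not depend on $x$. Either the recursion is stable, or $X_0^*$ is a.s.\ a function of the future $W_0$.
\item[(b)] Suppose that the recursion is stable. If $\nu_1$ has an atom with positive probability, then every trajectory a.s.\ coincides with $X^*$ from some time on. Otherwise $\Lambda=\mathfrak h$ and
\[
\lim_{t\to\infty}\frac1t\log\big|F(X_t,W_t)-F(X_t^*,W_t)\big|=-\mathfrak h\quad\text{a.s.\ on }\{X_0\ne X_0^*\}.
\]
\end{itemize}
\end{theorem}

\begin{example}\label{ex:bits}
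Let $X_{t+1}=(X_t+Z_t)/2$ on $[0,1]$, with $Z_t\in\{0,1\}$. Weak convergence always holds, with $X_0^*=\sum_{j\ge1}2^{-j}Z_{-j}$, and distinct trajectories never merge.

If $Z$ has positive entropy rate, then $X_0^*$ determines $Z_{-1}$ a.s., whereas $W_0$ does not. So the recursion is stable, and $\Lambda$ equals the entropy rate. If $Z$ has zero entropy rate, then $X_t^*$ is a function of $W_t$. The increasing sets $\{x>X_t^*\}$ and $\{x\ge X_t^*\}$ then show that $\Delta_t(0,1)\ge1/2$ for all $t$, so the recursion is not stable. Thus the exception in part~(a) does occur.
\end{example}

\subsection{Discussion}

Three limits of these results should be noted. First, Theorem~\ref{th:main} characterizes convergence of the state jointly with the future shocks. For regenerative shocks this is equivalent to Kolmogorov convergence of the state alone. On the real line it is equivalent to weak convergence, outside the degenerate case of Theorem~\ref{th:line}(a). We do not characterize weak convergence in general.

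Second, the exponential rate concerns trajectories, and distributions can converge arbitrarily slowly. For instance, if $f(x,z)=xz$ on $\{0,1\}$, then $\Prob(X_t^1=1)$ is the probability that the first $t$ shocks all equal one.

Third, like FSTW, we assume that the maps $f(\cdot,z)$ are increasing. The Markov chain literature assumes only a monotone kernel, which is weaker on a partially ordered space. Our theorems contain its stability criteria only for kernels generated by increasing maps.

\section{Applications}\label{sec:app}

\subsection{Shocks with full conditional support}

We say that $Z$ has \emph{full conditional support} if, for each $n$, the conditional law of $(Z_0,\ldots,Z_{n-1})$ given all other shocks a.s.\ charges every nonempty open subset of $\cZ^n$. For such shocks, (R) reduces to a deterministic property of $f$. Write $f^{(n)}(x,u)$ for the result of applying the shocks $u\in\cZ^n$ to $x$.

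\begin{cor}\label{cor:support}
Let $Z$ have full conditional support and let {\rm(T)} hold. Suppose that for all $a\le b$ there are $n$ and nonempty open sets $U,V\subset\cZ^n$ such that
\[
f^{(n)}(b,u)\le f^{(n)}(a,v)\qquad\text{for all }u\in U,\ v\in V .
\]
Then the recursion is stable. If $\cZ$ is countable and discrete, this condition is also necessary.
\end{cor}

\begin{proof}
Draw the shocks outside $\{0,\ldots,n-1\}$ once, conditionally on $B$. Then draw the missing block twice, independently, from its conditional law. The two resulting sequences are distributed as $Z$ given $B$ and agree from time $n$ on. Their blocks lie in $U$ and $V$ with positive probability, so (R) holds. For necessity, use (R) with $k=l$ and note that points of $\cZ^n$ are open.
\end{proof}

\subsection{Growth with threshold externalities and long memory}

Let $X_t\in\R^d$ be the logarithms of the capital stocks in $d$ sectors, and suppose that
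\[
X_{t+1}=g(X_t)+Z_t,\qquad |g(x)|\le\rho|x|+C,\qquad 0\le\rho<1,
\]
where $g$ is Borel and increasing. The function $g$ may have jumps and several stable fixed points. A one-sector example, in the spirit of Azariadis and Drazen (1990), is $k_{t+1}=se^{Z_t}A(k_t)k_t^\alpha$, where $s>0$, $0<\alpha<1$, and $A$ is increasing and bounded away from zero and infinity.

Assume that $Z$ has full conditional support on $\R^d$ and that $\E|Z_0|<\infty$. Then $\sup_t\E|X_t^x|<\infty$, which gives (T). Corollary~\ref{cor:support} applies with $n=1$: take for $U$ the vectors whose coordinates are all very negative, and put $V=-U$. Hence the economy has a unique stationary solution, and its distribution converges in the Kolmogorov metric. Fatou's lemma gives $\E|X_0^*|<\infty$. By Remark~\ref{rem:euclid}, the gap between the log capital stocks of two economies facing the same shocks a.s.\ vanishes exponentially fast.

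For $d=1$, the assumptions hold for every stationary Gaussian sequence with a spectral density whose reciprocal is integrable. By Kolmogorov's interpolation theorem (see Rozanov, 1967), no term of such a sequence is determined by the others. Each finite block therefore has a nondegenerate Gaussian law given the remaining terms. This covers fractionally integrated noise with memory parameter in $(0,1/2)$, whose correlations are not summable.

\section{Conclusion}\label{sec:con}

A monotone recursion in a stationary ergodic environment is stable exactly when it is tight on average and two histories with a common future can reverse the order of any two initial states, in the sense of (R). Regeneration is one way to produce such histories, but it is not needed. Whenever the recursion is stable, each trajectory forgets its initial state exponentially fast, with best exponent \eqref{eq:Lambda}.

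\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

We begin with three tools. If $h\in\cH$ then $h\circ S\in\cH$, so $\Delta_t(a,b)$ is nonincreasing in $t$. By monotonicity, any two trajectories $X,X'$ with random initial states satisfy
\begin{equation}\label{eq:sand}
\sup_{h\in\cH}\E|h(X_t,W_t)-h(X'_t,W_t)|\le\Delta_t(a,b)+\Prob(X_0\notin[a,b])+\Prob(X'_0\notin[a,b]).
\end{equation}
By stationarity, this holds with any time origin.

Next, apply (T) to the two points $a\le b$. For each $\varepsilon>0$ it gives an order interval $[a',b']$ with
\begin{equation}\label{eq:T}
\limsup_n\frac1n\sum_{t<n}\Prob\big(\Phi_{0,t}[a,b]\not\subset[a',b']\big)<\varepsilon .
\end{equation}

Finally, we use the following form of the theorem of Strassen (1965); see Kamihigashi and Stachurski (2019, Theorem~3.1). Let $\alpha$ and $\beta$ be probability measures on a Polish space with a closed partial order. Then
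\begin{equation}\label{eq:strassen}
\max\Prob(V\le V')=1-\sup_I\big(\alpha(I)-\beta(I)\big),
\end{equation}
where the maximum is over couplings of $V\sim\alpha$ and $V'\sim\beta$, and the supremum is over increasing Borel sets.

\subsection*{Proof of Theorem \ref{th:main}}

\begin{lem}\label{lem:barrier}
If {\rm(T)} holds and $c=\lim_t\Delta_t(a,b)>0$ for some $a\le b$, then there is a barrier.
\end{lem}

\begin{proof}
Choose $[a',b']$ by \eqref{eq:T} with $\varepsilon=c/4$. For each $n$ choose $h_n\in\cH$ with $\E D_n(h_n)\ge3c/4$, and put
\[
g_n=\frac1n\sum_{k=1}^n h_n\circ S^k\in\cH .
\]
Then $|g_n\circ S-g_n|\le1/n$ everywhere.

Let $t=n-k$. On the event $\{\Phi_{0,t}[a,b]\subset[a',b']\}$, monotonicity gives
\[
h_n(S^k(b',W_t))-h_n(S^k(a',W_t))\ge D_n(h_n),
\]
and the left side is always nonnegative. Take expectations, replace $W_t$ by $W_0$ using stationarity, and average over $k$. For all large $n$ this gives
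\begin{equation}\label{eq:gap}
\E\big[g_n(b',W_0)-g_n(a',W_0)\big]\ge c/2 .
\end{equation}

The pairs $(g_n(a',W_0),g_n(b',W_0))$ are bounded in $L^2\times L^2$. By weak compactness and Mazur's lemma, there are convex combinations $\tilde g_j$ of the functions $g_n$, $n\ge j$, for which these pairs converge in $L^2$. Passing to a subsequence, we may assume that they converge a.s.

Define $g=\limsup_j\tilde g_j$ on all of $\cX\times\cW$. Then $g\in\cH$. Also $g\circ S=g$ everywhere, because $|\tilde g_j\circ S-\tilde g_j|\le1/j$. By dominated convergence, $g$ satisfies \eqref{eq:gap}. Hence $\{g>u\}$ is a barrier for some $u$.
\end{proof}

A barrier separates two states on an event that may depend on the future. The next lemma replaces that event with one that depends only on the past.

\begin{lem}\label{lem:past}
Let {\rm(T)} hold, let $I$ be a barrier, and let $\eta>0$. There are $a\le b$ and $B\in\sigma(Z_t,\,t<0)$ with $\Prob(B)>1-\eta$ such that
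\[
(b,W_0)\in I\quad\text{and}\quad(a,W_0)\notin I\qquad\text{a.s.\ on }B .
\]
If $\cX$ has least and greatest elements, we may take them as $a,b$ and take $B$ to be the sure event.
\end{lem}

\begin{proof}
Choose $a_0\le b_0$ so that the events $A_t=\{(b_0,W_t)\in I,\ (a_0,W_t)\notin I\}$ have probability $p>0$. Apply \eqref{eq:T} to $a_0,b_0$ with $\varepsilon=p\eta$, and call the resulting interval $[a,b]$. Put
\[
E_k=\{\Phi_{-k,0}[a_0,b_0]\not\subset[a,b]\},\qquad Q=\liminf_n\frac1n\sum_{k<n}\one_{E_k},\qquad B=\{Q<p\}.
\]
The event $B$ depends only on the past. Stationarity and Fatou's lemma give $\E Q<p\eta$, so $\Prob(B)>1-\eta$.

By the ergodic theorem, the set of $k$ for which $A_{-k}$ occurs a.s.\ has density $p$. So, a.s.\ on $B$, there is a $k$ for which $A_{-k}$ occurs and $E_k$ does not. Since $I$ is invariant, $(\Phi_{-k,0}(b_0),W_0)\in I$ and $(\Phi_{-k,0}(a_0),W_0)\notin I$. Both states lie in $[a,b]$ and $I$ is increasing, which proves the claim. If $[a,b]=\cX$, every $E_k$ is empty and $B$ is the sure event.
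\end{proof}

The next lemma plays the part of the fixed point theorem of Kamihigashi and Stachurski (2026). We prove it directly, since $\cX\times\cW$ does not satisfy their assumption on the state space.

\begin{lem}\label{lem:exist}
Suppose that {\rm(T)} holds and $\Delta_t(a,b)\to0$ for all $a\le b$. Then the recursion is stable, and all assertions of Theorem~\ref{th:main} about $X^*$ hold.
\end{lem}

\begin{proof}
For random states $V,V'$ define the pseudometric
\[
d(V,V')=\sup_{h\in\cH}\E|h(V,W_0)-h(V',W_0)| .
\]
Writing $h=\int_0^1\one\{h>u\}\,du$ shows that the supremum may be restricted to indicators. Fix $x$ and put $V_t=\Phi_{-t,0}(x)$.

\emph{Step 1: $\{V_t\}$ is $d$-Cauchy and tight.} Let $\varepsilon>0$. By (T) there is an interval $[a,b]\ni x$ such that the set $N=\{j:\Prob(X_j^x\notin[a,b])\le\varepsilon\}$ has lower density greater than $1/2$. By \eqref{eq:sand}, $d(V_t,V_{t+j})\le\Delta_t(a,b)+\varepsilon$ for $j\in N$. For any $j\ge0$, the density bound provides $i\in N$ with $i+j\in N$. Therefore
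\[
d(V_t,V_{t+j})\le d(V_t,V_{t+j+i})+d(V_{t+j},V_{t+j+i})\le2\Delta_t(a,b)+2\varepsilon ,
\]
and the sequence is Cauchy. For any order interval $[a,b]$, the sets $\{y\ge a\}$ and $\{y\not\le b\}$ are increasing. Hence
\[
\Prob(V_t\notin[a,b])\le2\Prob(V_n\notin[a,b])+2d(V_n,V_t).
\]
Choosing first $n$ and then $[a,b]$ proves tightness.

\emph{Step 2: convergence in probability.} Fix a complete metric on $\cX$, a compact set $K$ and $\delta>0$. Suppose that $y,y'\in K$ and $y\not\le y'$. Since the order is closed, these points have compact neighborhoods $U,U'$ in $K$ such that no point of $U$ lies below a point of $U'$. The increasing hull of $U$ is then closed, contains $U$ and misses $U'$. Finitely many sets $U\times U'$ or $U'\times U$, say $q$ of them, cover the compact set of pairs in $K^2$ at distance at least $\delta$. So, for all $V,V'$,
\begin{equation}\label{eq:cover}
\Prob(\mathrm{dist}(V,V')\ge\delta)\le\Prob(V\notin K)+\Prob(V'\notin K)+q\,d(V,V').
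\end{equation}
By Step~1, $V_t$ converges in probability to a limit $X_0^*$, which is a function of the past shocks. Inequality \eqref{eq:cover} also shows that $d(V,V')=0$ implies $V=V'$ a.s.

\emph{Step 3: $d(V_t,X_0^*)\to0$.} Let $I$ be increasing and let $\varepsilon>0$. By inner regularity there is a compact $C\subset I$ with $\Prob((V_t,W_0)\in I\setminus C)\le\varepsilon$. Its increasing hull $I'$ is closed and contained in $I$. Take a subsequence along which $V_s\to X_0^*$ a.s. The complement of $I'$ is open, so Fatou's lemma gives
\begin{align*}
\Prob\big((V_t,W_0)\in I,\ (X_0^*,W_0)\notin I\big)
&\le\varepsilon+\liminf_s\Prob\big((V_t,W_0)\in I',\ (V_s,W_0)\notin I'\big)\\
&\le\varepsilon+\sup_{s\ge t}d(V_t,V_s).
\end{align*}
The same argument applies to the complement of $I$, using decreasing hulls. Thus $d(V_t,X_0^*)\le2\sup_{s\ge t}d(V_t,V_s)\to0$.

\emph{Step 4: conclusion.} Let $X_t^*$ be the shifts of $X_0^*$, and let $h\in\cH$. Step~3 applied to $h\circ S$ shows that $h(\Phi_{-t,1}(x),W_1)$ converges in $L^1$ to $h(f(X_0^*,Z_0),W_1)$. Step~3 shifted by one period shows that it also converges to $h(X_1^*,W_1)$. By the last sentence of Step~2, $X_1^*=f(X_0^*,Z_0)$ a.s. So $X^*$ is a stationary solution.

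Now \eqref{eq:sand} with $X'=X^*$ gives \eqref{eq:mean}. Hence the recursion is stable, with $m$ the law of $(X_0^*,W_0)$. If $\tilde X$ is a two-sided solution with tight marginals, apply \eqref{eq:sand} from time $-t$ and let $t\to\infty$. This gives $d(\tilde X_0,X_0^*)=0$, and the same argument works at every other date. In particular, $X^*$ does not depend on $x$.
\end{proof}

\begin{proof}[Proof of the theorem]
(i)$\Rightarrow$(ii). Applying \eqref{eq:stable} to the sets $\{y\ge a\}$ and $\{y\not\le b\}$ gives
\[
\limsup_t\Prob(X_t^x\notin[a,b])\le2\big(1-\pi([a,b])\big),
\]
and (T) follows. Stability also gives $\Delta_n(a,b)\to0$. Let $\alpha$ and $\beta$ be the laws of $(X_n^b,W_n)$ and $(X_n^a,W_n)$ given $B$. Since $X_n^a\le X_n^b$,
\[
\sup_I(\alpha(I)-\beta(I))\le\Delta_n(a,b)/\Prob(B),
\]
which is less than one for large $n$. Take the coupling from \eqref{eq:strassen}, and use regular conditional distributions to extend each side to a copy of $Z$ given $B$. This proves (R) with $k=l=n$.

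(ii)$\Rightarrow$(iii). Suppose that $I$ is a barrier, and take $a,b,B$ from Lemma~\ref{lem:past} with $\eta=1/2$. For any coupling as in (R), invariance gives $S^k(b,W'_0)\in I$ and $S^l(a,W''_0)\notin I$ a.s. As $I$ is increasing, the event in (R) has probability zero, a contradiction. If $\cX$ has least and greatest elements, this argument uses (R) only for them and for the sure event.

(iii)$\Rightarrow$(i). By Lemma~\ref{lem:barrier}, $\Delta_t(a,b)\to0$ for all $a\le b$. Lemma~\ref{lem:exist} completes the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{th:rate}}

\begin{proof}
Fix a random initial state.

\emph{Step 1: frequencies of visits.} Let $h\in\cH$. The two sets
\[
\Big\{\limsup_n\frac1n\sum_{t<n}h\circ S^t>\int h\,dm\Big\},\qquad
\Big\{\liminf_n\frac1n\sum_{t<n}h\circ S^t\ge\int h\,dm\Big\}
\]
are increasing and invariant. The sequence $(X_t^*,W_t)$ is a factor of $Z$ and hence ergodic, so these sets have $m$-measure zero and one, respectively. For an invariant increasing set $I$, \eqref{eq:mean} gives
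\[
\Prob((X_0,W_0)\in I)=\Prob((X_t,W_t)\in I)\to m(I).
\]
So the time averages of $h(X_t,W_t)$ converge a.s.\ to $\int h\,dm$.

The indicator of $[a,b]$ is the difference of the increasing indicators of $\{y\ge a\}$ and $\{y\ge a,\ y\not\le b\}$. Therefore $X_t$ visits $[a,b]$ with frequency $\pi([a,b])$. Let $\xi_t=\one\{X_t\in[a,b],\ X_t^*\in[a,b]\}$. Then
\begin{equation}\label{eq:freq}
\liminf_t\frac1t\sum_{s<t}\xi_s\ge p\quad\text{a.s.}
\end{equation}
holds with $p=2\pi([a,b])-1$.

\emph{Step 2: a log-optimal comparison variable.} Fix $a\le b$, $n$ and $\gamma$. Let $\mathcal C$ be the closure in $L^2$ of $\{1+(e^\gamma-1)D_n(h):h\in\cH\}$. This is a convex set of functions of $W_0$ with values in $[1,e^\gamma]$. The functional $V\mapsto\E\log V$ is concave and continuous on $\mathcal C$. By weak compactness it attains its maximum $L_n=L_n(a,b,\gamma)$ at some $G=G(W_0)$.

For Borel $C\subset\cW$, the class $\cH$ contains $h\one\{w\in C\}+h'\one\{w\notin C\}$ whenever it contains $h$ and $h'$. So, for $V\in\mathcal C$, the variable $V\one\{W_n\in C\}+G\one\{W_n\notin C\}$ belongs to $\mathcal C$. The derivative of the functional at $G$ towards this variable is nonpositive, that is, $\E[(V/G-1)\one\{W_n\in C\}]\le0$. Hence
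\begin{equation}\label{eq:kelly}
\E[V/G\mid W_n]\le1\quad\text{a.s., for every }V\in\mathcal C.
\end{equation}

\emph{Step 3: the exponential estimate.} Fix $t\ge n$ and an increasing set $I$. For $0\le s\le t-n$ put
\[
\chi_s=\one_I(S^{t-s}(b,W_s))-\one_I(S^{t-s}(a,W_s)),\qquad U_s=\gamma\chi_s-\log G(W_s).
\]
Then $\chi_s\in\{0,1\}$, and $\chi_s$ is the shift by $s$ periods of $D_n(\one_I\circ S^{t-s-n})$. Since $e^{\gamma\chi_s}=1+(e^\gamma-1)\chi_s$, inequality \eqref{eq:kelly} gives $\E[e^{U_s}\mid W_{s+n}]\le1$.

Each $U_s$ is a function of $W_s$, and $\sigma(W_s)$ decreases in $s$. Conditioning successively on $W_{r+n},W_{r+2n},\ldots$ shows that $\E\exp(U_r+U_{r+n}+\cdots)\le1$ for each $0\le r<n$, where the indices stop at $t-n$. Averaging over $r$ and using convexity of the exponential, we get
\[
\E\exp\Big(\frac1n\sum_{s=0}^{t-n}U_s\Big)\le1 .
\]
Suppose that exactly one of $(X_t,W_t)$ and $(X_t^*,W_t)$ lies in $I$. By monotonicity, $\chi_s=1$ whenever $\xi_s=1$. Consequently, with
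\[
R_t=\frac1n\sum_{s=0}^{t-n}\big(\gamma\xi_s-\log G(W_s)\big),
\]
the inequality
\[
\E\Big[\,|h(X_t,W_t)-h(X_t^*,W_t)|\,e^{R_t}\Big]\le1
\]
holds for $h=\one_I$. Since $R_t$ does not depend on $I$, integration over level sets extends it to all $h\in\cH$.

By Markov's inequality and the Borel--Cantelli lemma, a.s.
\[
|h_t(X_t,W_t)-h_t(X_t^*,W_t)|\le t^2e^{-R_t}\qquad\text{for all large }t .
\]
If \eqref{eq:freq} holds, the ergodic theorem gives $\liminf_tR_t/t\ge(\gamma p-L_n)/n$. Thus \eqref{eq:rate} holds with $\lambda=(\gamma p-L_n)/n$.

\emph{Step 4: $\Lambda$ is a positive rate.} Choose $[a,b]$ with $\pi([a,b])>1/2$, and let $\gamma=1$. Then $L_n\le(e-1)\Delta_n(a,b)\to0$. So $\Lambda>0$, and Steps~1 and~3 give \eqref{eq:rate} for some $\lambda>0$.

Applying this to indicators shows that, for \emph{any} order interval, the events $X_t\in[a,b]$ and $X_t^*\in[a,b]$ a.s.\ coincide for large $t$. Hence \eqref{eq:freq} holds with $p=\pi([a,b])$. Step~3, applied along a maximizing sequence in \eqref{eq:Lambda}, now shows that $\Lambda$ is a rate.

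\emph{Step 5: no rate is larger.} Let $\lambda$ be a rate, let $0<c<\lambda$, and fix $a\le b$. Choose $h_n\in\cH$ attaining $L_n(a,b,nc)$ to within one. Applying \eqref{eq:rate} to the initial states $a$ and $b$ gives $e^{nc}D_n(h_n)\to0$ a.s. The variables
\[
n^{-1}\log\big(1+(e^{nc}-1)D_n(h_n)\big)
\]
therefore tend to zero a.s., and they lie in $[0,c]$. So $L_n(a,b,nc)/n\to0$, and \eqref{eq:Lambda} gives $\Lambda\ge c\,\pi([a,b])$. Letting $\pi([a,b])\to1$ and $c\uparrow\lambda$ yields $\Lambda\ge\lambda$.
\end{proof}

\subsection*{Proof of Theorem \ref{th:regen}}

\begin{proof}
(ii)$\Rightarrow$(iii). We work with the stationary version, let $T_0$ be its first regeneration time at or after zero, and verify Theorem~\ref{th:main}(iii). For order intervals $K_1,K_2$ and $t\ge q$,
\begin{align*}
\Prob(X_t^x\notin K_2)\le{}&\Prob(M_{t-q}=\cdots=M_t=0)+\sum_{j=0}^q\Prob(M_{t-j}=1,\ X_{t-j}^x\notin K_1)\\
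&+\Prob(\Phi_{t-j,t}K_1\not\subset K_2\text{ for some }j\le q).
\end{align*}
The first and third terms do not depend on $t$. Choose $q$ to make the first small. For the second, $T_k\ge k$ and monotonicity give
\begin{align*}
\frac1n\sum_{t<n}\Prob(M_t=1,\ X_t^x\notin K_1)
&\le\frac1n\sum_{k<n}\Prob(X_{T_k}^x\notin K_1)\\
&\le\Prob(X_{T_0}^x\notin[a,b])+\frac1n\sum_{k<n}\big(\Prob(Y_k^a\notin K_1)+\Prob(Y_k^b\notin K_1)\big).
\end{align*}
Choosing $[a,b]$ and then $K_1$ makes the upper limit as small as we wish. Finally choose $K_2$ to make the third term small. This is possible because only the finitely many images of the endpoints of $K_1$ matter. Hence (T) holds.

Suppose that $I$ is a barrier. Take $a,b,B$ from Lemma~\ref{lem:past} with $\eta=1/\E\tau$, so that $B\cap\{M_0=1\}$ has positive probability. Given this event, the future has the law of the marked sequence $W^\circ$ with $T_0=0$. So $(b,W^\circ)\in I$ and $(a,W^\circ)\notin I$ a.s.

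After any fixed number of cycles, the future again has this law and is independent of the state. Take the coupling in (ii) and an independent copy of $W^\circ$. Invariance of $I$ gives $(Y_k^b,W^\circ)\in I$ and $(Y_l^a,W^\circ)\notin I$ a.s. This contradicts $\Prob(Y_k^b\le Y_l^a)>0$.

(iii)$\Rightarrow$(i) and the final assertions. Couple the driving sequence with $\bar Z$ so that they agree from a finite time $\sigma$ on. For each fixed $s$, apply Theorems~\ref{th:main} and~\ref{th:rate} to the trajectory that starts from $X_s$ at time $s$ and is driven by $\bar Z$. On $\{\sigma\le s\}$ this trajectory coincides with $X$. Now let $s\to\infty$.

(i)$\Rightarrow$(ii). Let $T_0=0$ and $c=2\E\tau$. As in the proof of Theorem~\ref{th:main}, $\{X_t^x\}$ is tight. Moreover,
\[
\sum_{k<n}\Prob(Y_k^x\notin K)\le n\Prob(T_n>cn)+\sum_{t\le cn}\Prob(X_t^x\notin K).
\]
The law of large numbers gives (T) for $\{Y_k^x\}$.

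By the renewal theorem, $u_t=\Prob(M_t=1)\to1/\E\tau$. For $a\le b$ and increasing $J$,
\[
\Prob(X_t^b\in J\mid M_t=1)-\Prob(X_t^a\in J\mid M_t=1)\le\frac{\Prob(X_t^b\in J)-\Prob(X_t^a\in J)}{u_t},
\]
and the right side tends to zero uniformly in $J$. Fix a large $t$. By \eqref{eq:strassen}, two copies of the driving sequence, each conditioned on $M_t=1$, can be coupled so that $\Phi'_{0,t}(b)\le\Phi''_{0,t}(a)$ with positive probability. For some $k,l$, this event has positive probability jointly with $\{T'_k=T''_l=t\}$.

Restrict the joint law of the two states to that joint event and multiply it by $u_t$. The result is a nonzero measure on $\{y\le y'\}$ whose marginals are bounded by the laws of $Y_k^b$ and $Y_l^a$. Adding the normalized product of the two remainders completes it to the required coupling.
\end{proof}

\subsection*{Proof of Theorem \ref{th:line}}

\begin{proof}
The statement is unchanged by an increasing homeomorphism of the state space, so we may assume that $\cX\subset[0,1]$.

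(a) Weak convergence gives tightness, and hence (T). It also gives $\E(X_t^b-X_t^a)\to0$ for $a\le b$. For $x\in[a,b]$,
\[
\E|\Phi_{-t,0}(x)-\Phi_{-t-j,0}(x)|\le\E(X_t^b-X_t^a)+\Prob(X_j^x\notin[a,b]).
\]
So $\Phi_{-t,0}(x)$ converges in $L^1$. The limit $X_0^*$ has the limiting law, so it lies in $\cX$, and it does not depend on $x$.

If the recursion is not stable, Theorem~\ref{th:main} provides a barrier $I$. Choose $a\le b$ so that the events $A_t=\{(b,W_t)\in I,\ (a,W_t)\notin I\}$ have probability $p>0$. Let $c(w)$ be the infimum of the rational $y\in\cX$ with $(y,w)\in I$, or $\sup\cX$ if there are none. On $A_{-k}$, invariance gives $\Phi_{-k,0}(a)\le c(W_0)\le\Phi_{-k,0}(b)$. Thus
\[
|c(W_0)-X_0^*|\,\one_{A_{-k}}\le|\Phi_{-k,0}(a)-X_0^*|+|\Phi_{-k,0}(b)-X_0^*| .
\]
Average over $k<n$ and let $n\to\infty$. The left side tends a.s.\ to $p\,|c(W_0)-X_0^*|$, and the right side tends to zero in $L^1$. Hence $X_0^*=c(W_0)$ a.s.

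(b) Suppose first that $\nu_1$ has an atom with positive probability. Then there is a Borel function $c$ with $\Prob(X_1^*=c(W_0))>0$. Apply Theorem~\ref{th:rate} to the indicators of $\{f(x,w_0)\ge c(w)\}$ and $\{f(x,w_0)>c(w)\}$. For all large $t$, we have $X_{t+1}=c(W_t)$ if and only if $X_{t+1}^*=c(W_t)$. By ergodicity the latter happens infinitely often, so the trajectories merge.

Now let $\nu_1$ be a.s.\ atomless. Since $\nu_{t+1}$ is the image of $\mu_t$ under $f(\cdot,Z_t)$, each $\mu_t$ is also atomless. We use two standard facts about finite measures $\alpha,\beta$ on the line. The first is the maximal inequality over intervals $J$,
\begin{equation}\label{eq:max}
\alpha\Big\{y:\sup_{J\ni y}\frac{\beta(J)}{\alpha(J)}>u\Big\}\le\frac{2\beta(\R)}{u}.
\end{equation}
The second is the differentiation theorem. For $\alpha$-almost every $y$, as $J\ni y$ shrinks to $y$, the ratio $\beta(J)/\alpha(J)$ converges to the density of the absolutely continuous part of $\beta$ with respect to $\alpha$.

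Almost surely, $X_t^*$ lies in the supports of $\mu_t$ and $\nu_t$ and is not one of the countably many endpoints of their gaps. So every nondegenerate interval containing $X_t^*$ has positive mass under both measures. Let $J_t$ be the closed interval with endpoints $X_t$ and $X_t^*$. The map $f(\cdot,Z_t)$ sends $J_t$ into $J_{t+1}$, and it sends no point outside $J_t$ into the interior of $J_{t+1}$. As $\nu_{t+1}$ is atomless, $\nu_{t+1}(J_{t+1})=\mu_t(J_t)$. By induction, on $\{X_0\ne X_0^*\}$ all these masses are positive, and
\begin{equation}\label{eq:tele}
\log\mu_t(J_t)=\log\mu_0(J_0)-\sum_{s=1}^t\log\frac{\nu_s(J_s)}{\mu_s(J_s)} .
\end{equation}

Let $r_s^-(\delta)$ and $r_s^+(\delta)$ be the infimum and supremum of $\log(\nu_s(J)/\mu_s(J))$ over nondegenerate intervals $J\ni X_s^*$ of length less than $\delta$. Rational endpoints suffice, so these are measurable, and they are stationary and ergodic in $s$. Given $W_{s-1}$, the variable $X_s^*$ has law $\nu_s$. By the differentiation theorem, $r_s^-(\delta)$ and $r_s^+(\delta)$ converge monotonically, as $\delta\downarrow0$, to a common limit with expectation $\mathfrak h$.

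By \eqref{eq:max}, $\Prob(\inf_\delta r_s^-(\delta)<-u)\le2e^{-u}$. Monotone convergence therefore gives $\E r_s^-(\delta)\uparrow\mathfrak h$. Suppose next that $\mathfrak h<\infty$, and put $N(y)=\max\{1,\sup_{J\ni y}\nu_s(J)/\mu_s(J)\}$. Then \eqref{eq:max} gives $\int N^{1/2}d\mu_s\le3$. The variational inequality for relative entropy yields
\[
\tfrac12\int\log N\,d\nu_s\le\mathrm{KL}(\nu_s\,\|\,\mu_s)+\log3 .
\]
So $r_s^+(\delta)$ has an integrable upper bound, and $\E r_s^+(\delta)\downarrow\mathfrak h$.

By Theorem~\ref{th:rate} with $h_t(x,w)=x$, the length of $J_s$ tends to zero a.s. For each $\delta$, the summands in \eqref{eq:tele} thus eventually lie between $r_s^-(\delta)$ and $r_s^+(\delta)$. Applying the ergodic theorem and letting $\delta\downarrow0$ gives $t^{-1}\log\mu_t(J_t)\to-\mathfrak h$; when $\mathfrak h=\infty$ only the lower bound is needed. This is the asserted limit, because $\mu_t(J_t)=|F(X_t,W_t)-F(X_t^*,W_t)|$. A constant initial state differs from $X_0^*$ a.s., so $\Lambda\le\mathfrak h$.

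Finally, let $h_t\in\cH$, and let $\beta_t$ be the Stieltjes measure of $h_t(\cdot,W_t)$, extended monotonically to $\R$ with values in $[0,1]$. Its mass is at most one, and
\[
|h_t(X_t,W_t)-h_t(X_t^*,W_t)|\le\beta_t(J_t).
\]
Given $W_t$, the measure $\beta_t$ is fixed and $X_t^*$ has law $\mu_t$. By \eqref{eq:max} and the Borel--Cantelli lemma, a.s.\ on $\{X_0\ne X_0^*\}$ we have $\beta_t(J_t)\le t^2\mu_t(J_t)$ for all large $t$. On $\{X_0=X_0^*\}$ the two trajectories coincide. Hence $\mathfrak h$ is a rate, and $\Lambda=\mathfrak h$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Algoet, P.H., Cover, T.M., 1988. Asymptotic optimality and asymptotic equipartition properties of log-optimum investment. Ann.\ Probab.\ 16, 876--898.
\item Azariadis, C., Drazen, A., 1990. Threshold externalities in economic development. Q.\ J.\ Econ.\ 105, 501--526.
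\item Bhattacharya, R., Majumdar, M., 1999. On a theorem of Dubins and Freedman. J.\ Theoret.\ Probab.\ 12, 1067--1087.
\item Borovkov, A.A., Foss, S., 1992. Stochastically recursive sequences and their generalizations. Siberian Adv.\ Math.\ 2, 16--81.
\item D\'iaz, L.J., Matias, E., 2018. Stability of the Markov operator and synchronization of Markovian random products. Nonlinearity 31. arXiv:1707.06411.
\item Dubins, L.E., Freedman, D.A., 1966. Invariant probabilities for certain Markov processes. Ann.\ Math.\ Statist.\ 37, 837--848.
\item Foss, S., Scheutzow, M., 2024. Compressibility and stochastic stability of monotone Markov chains. arXiv:2403.15259.
\item Foss, S., Shneer, V., Thomas, J.P., Worrall, T., 2018. Stochastic stability of monotone economies in regenerative environments. J.\ Econ.\ Theory 173, 334--360. arXiv:1409.2286.
\item Hopenhayn, H.A., Prescott, E.C., 1992. Stochastic monotonicity and stationary distributions for dynamic economies. Econometrica 60, 1387--1406.
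\item Kamihigashi, T., Ma, Q., Stachurski, J., 2026. Monotone mixing and distribution dynamics. arXiv:2609.33900.
\item Kamihigashi, T., Stachurski, J., 2014. Stochastic stability in monotone economies. Theor.\ Econ.\ 9, 383--407.
\item Kamihigashi, T., Stachurski, J., 2019. A unified stability theory for classical and monotone Markov chains. J.\ Appl.\ Probab.\ 56, 1--22.
\item Kamihigashi, T., Stachurski, J., 2026. Stationary distributions in monotone Markov models: theory and applications. arXiv:2604.03979.
\item Ledrappier, F., 1983. Une relation entre entropie, dimension et exposant pour certaines marches al\'eatoires. C.\ R.\ Acad.\ Sci.\ Paris 296, 369--372.
\item Ledrappier, F., 1986. Positivity of the exponent for stationary sequences of matrices. In: Lyapunov Exponents, Lecture Notes in Math.\ 1186. Springer.
\item Loynes, R.M., 1962. The stability of a queue with non-independent inter-arrival and service times. Proc.\ Cambridge Philos.\ Soc.\ 58, 497--520.
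\item Malicet, D., 2017. Random walks on $\mathrm{Homeo}(S^1)$. Comm.\ Math.\ Phys.\ 356, 1083--1116.
\item Matias, E., Silva, E., 2021. Random iterations of maps on $\R^k$: asymptotic stability, synchronization and functional central limit theorem. Nonlinearity 34. arXiv:2001.04021.
\item Rozanov, Yu.A., 1967. Stationary Random Processes. Holden-Day.
\item Strassen, V., 1965. The existence of probability measures with given marginals. Ann.\ Math.\ Statist.\ 36, 423--439.
\item Thorisson, H., 2000. Coupling, Stationarity, and Regeneration. Springer.
\end{list}

\end{document}
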